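\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,bm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Threefolds on the three Noether lines]{Threefolds on the three Noether lines: \\ a short proof}
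\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Hu and T. Zhang classified the minimal $3$-folds of general type with $p_g \ge 11$ and $K^3 = \frac43 p_g - \frac{10}{3}$, and found the second and third Noether inequalities. We give a short proof of these theorems under the same hypotheses. It rests on adjunction on one surface in the relative canonical model of a pencil of $(1,2)$-surfaces. The argument treats the three Noether lines at once and leads directly to an equation for the $3$-fold. We also show that one type of singularity, $cAx/2$, must be added to the original list for the third line.
\end{abstract}

\maketitle

\section{Introduction}

We work with projective varieties over $\CC$.

\subsection{Motivation}
For a minimal $3$-fold $X$ of general type, put
$$
\delta(X) := K_X^3 - \frac43 p_g(X) + \frac{10}{3}.
$$
The Noether inequality $\delta(X) \ge 0$ was proved by J. Chen, M. Chen and C. Jiang \cite{CCJ,CCJ2} when $p_g(X) \ge 11$, and its last open cases were settled by M. Chen, Y. Hu and C. Jiang \cite{CHJ}. Examples of M. Kobayashi \cite{Kob} show that it is sharp. It was asked in \cite{CCJ} whether the equality case can be classified, and whether the positive values of $\delta$ stay away from zero. Hu and Zhang \cite{HZ} answered both questions for $p_g(X) \ge 11$.

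S. Coughlan and R. Pignatelli \cite{CP} then studied a class of hypersurfaces in $\PP(1,1,2,5)$-bundles, the simple fibrations in $(1,2)$-surfaces, whose invariants lie on the lines found in \cite{HZ}. Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ} proved that, conversely, the $3$-folds on these lines are birational to such hypersurfaces. Their proof starts from the estimates in \cite[\S 3]{HZ}, and goes on to study a general canonical divisor and the canonical ring of every fiber.

The purpose of this paper is to reach the hypersurface directly, and so to obtain a short proof of all three main theorems of \cite{HZ}. No result of \cite{HZ}, \cite{CP}, \cite{CHPZ} or \cite{CHJ} is used.

\subsection{The first Noether line}

\begin{theorem}[{\cite[Theorem 1.2]{HZ}}] \label{thm: main1}
Let $X$ be a minimal $3$-fold of general type with $p_g(X) \ge 11$ and $\delta(X) = 0$. Then:
\begin{itemize}
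\item [(1)] $X$ is Gorenstein and $p_g(X) \equiv 1 \pmod 3$;
\item [(2)] $h^1(X, \CO_X) = h^2(X, \CO_X) = 0$;
\item [(3)] the canonical image of $X$ is a non-degenerate surface of degree $p_g(X) - 2$ in $\PP^{p_g(X)-1}$, smooth if $p_g(X) \ge 23$;
\item [(4)] $\pi_1(X) = \{1\}$.
\end{itemize}
\end{theorem}

A smooth surface of general type with $\vol = 1$ and $p_g = 2$ is called a \emph{$(1,2)$-surface}.

\begin{defi}
A \emph{$(1,2)$-fibration} is a fibration $f: X_0 \to B$ from a $3$-fold with canonical singularities onto a smooth curve, such that $K_{X_0}$ is $f$-ample and a general fiber $F$ is the canonical model of a $(1,2)$-surface. Its \emph{canonical section} $\Gamma$ is the section swept out by the base point of $|K_F|$.
\end{defi}

The relative canonical model of any fibration by $(1,2)$-surfaces is a $(1,2)$-fibration. In particular, so is the model associated to $X$ in \cite{HZ}.

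\begin{theorem}[{\cite[Theorem 1.4]{HZ}}] \label{thm: main2}
Let $X$ be as in Theorem \ref{thm: main1}, and write $p_g(X) = 3m-2$. Then $X$ is birational to a $(1,2)$-fibration $f: X_0 \to \PP^1$. For any such $f$, let $X'_0$ be the blow-up of $X_0$ along $\Gamma$. The fibration $X'_0 \to \PP^1$ factors as
$$
X'_0 \stackrel{\rho}\longrightarrow Y \stackrel{q}\longrightarrow \FF_e \longrightarrow \PP^1,
$$
where
\begin{itemize}
\item [(i)] $\FF_e \simeq \PP(f_*\omega_{X_0})$;
\item [(ii)] $Y$ is the $\PP^1$-bundle $\PP(\CO_{\FF_e} \oplus \CO_{\FF_e}(-2\bm{s} - (m+e)\bm{l}))$;
\item [(iii)] $\rho$ is a flat double cover, branched along the disjoint union of the relative hyperplane section $B_1$ of $Y$ and a divisor $B_2 \sim 5B_1 + 10q^*\bm{s} + 5(m+e)q^*\bm{l}$.
\end{itemize}
If $p_g(X) \ge 23$, then $X_0$ is the canonical model of $X$.
\end{theorem}

\subsection{The second and third Noether inequalities}

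\begin{theorem}[{cf. \cite[Theorem 1.5]{HZ}}] \label{thm: main3}
Let $X$ be a minimal $3$-fold of general type with $p_g(X) \ge 11$.
\begin{itemize}
\item [(1)] If $\delta(X) > 0$, then $K_X^3 \ge \frac43 p_g(X) - \frac{19}{6}$. In case of equality, $p_g(X) \equiv 2 \pmod 3$, and the non-Gorenstein locus of $X$ is one point of type $\frac12(1,-1,1)$.
\item [(2)] If $\delta(X) > \frac16$, then $K_X^3 \ge \frac43 p_g(X) - 3$. In case of equality, $p_g(X) \equiv 0 \pmod 3$, and the non-Gorenstein locus of $X$ is either two points of type $\frac12(1,-1,1)$, or one point of type $cA_1/\mu_2$ or $cAx/2$.
\end{itemize}
Both inequalities are optimal. In both equality cases, $X$ satisfies (2)--(4) of Theorem \ref{thm: main1}.
\end{theorem}

\begin{remark}
The type $cAx/2$ is not listed in \cite[Theorem 1.5]{HZ}. The proof there determines the basket of $X$, which does not distinguish $cAx/2$ from $cA_1/\mu_2$. Proposition \ref{prop: cAx} shows that $cAx/2$ does occur, so this correction is necessary.
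\end{remark}

\subsection{Idea of the proof}
Results of \cite{Kob,CCJ,CCJ2}, which are also the starting point of \cite{HZ}, reduce the problem to a $(1,2)$-fibration $f: X_0 \to B$. The main case is $B = \PP^1$. Put $K = K_{X_0}$, $\CR_n = f_*\CO_{X_0}(nK)$ and $d = \deg \CR_1$.

First, a line subbundle of $\CR_1$ defines a surface in $X_0$ which contains $\Gamma$. Adjunction on this surface gives one identity of divisors, \eqref{eq: key}. Intersecting it with $\Gamma$ gives $K^3 \ge \frac43 d - \frac23$. Intersecting it with $K$ excludes the case when the canonical image is a curve. This replaces the weak positivity and base change arguments of \cite{HZ}, and the results imported there from \cite{HZ0}.

Second, the same surface shows that torsion in $\CR_2/\Sym^2\CR_1$ would raise the lower bound for $K^3$ by $\frac12$. So for small volume this quotient is a line bundle $\CO_{\PP^1}(c)$, and $\varepsilon := K^3 - d - \frac c2$ turns out to be nonnegative. With $N := 3c - 2d + 4 \in \ZZ$, the definitions and Reid's Riemann--Roch formula give
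$$
\delta(X) = \frac N6 + \varepsilon, \qquad l_2(X) = \frac N4 - \frac{\varepsilon}{2},
$$
where $l_2(X) \ge 0$ is the contribution of the basket. If $\delta(X) \le \frac13$, these two identities force $\varepsilon = 0$ and $N \in \{0,1,2\}$. These are the three Noether lines.

Finally, $\varepsilon = 0$ implies that the relative bicanonical system is free. Then $X_0$ is a normal double cover of a bundle of quadric cones, and its equation follows without any study of special fibers. The classification and the bound $23$ are read off from the equation.

Several ingredients come from earlier work. Proposition \ref{prop: pencil} is a shortened form of part of \cite[Proposition 2.1]{HZ}. Adjunction along $\Gamma$ is used in \cite{CC,CCJ,HZ}, on a general member of the movable canonical system of a resolution. The idea of comparing $P_2$ with Reid's formula is from \cite{HZ}. The sheaf $\CR_2/\Sym^2\CR_1$ is a standard tool for genus two fibrations; see \cite{CaP}. The equation in Proposition \ref{prop: equation} is the one found in \cite{CP,CHPZ}, and its uses in Lemma \ref{lem: 23}, in the proof of Theorem \ref{thm: main2} and in Proposition \ref{prop: example} follow \cite{CP}. What is new is the route to that equation in \S\ref{section: geometry} and \S\ref{section: Noether}.

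\subsection{Notation and conventions} \label{subsection: notation}
\emph{Minimal} means $\QQ$-factorial and terminal with nef canonical class. The canonical image of $X$ is denoted by $\Sigma$. We put $\PP(\CE) = \Proj \Sym \CE$. On the Hirzebruch surface $\FF_e$, $\bm{l}$ is a ruling and $\bm{s}$ is a section with $\bm{s}^2 = -e$. We use the following standard facts.

\subsubsection{$(1,2)$-surfaces} \label{surfaces}
A $(1,2)$-surface is simply connected. Its canonical ring is
$$
\CC[x_0,x_1,y,z]/(z^2 - \Phi(x_0,x_1,y)),
$$
where the weights are $1,1,2,5$, and $\Phi$ is square-free of degree $10$ and contains $y^5$ (see \cite[\S 2]{Hor}). On the canonical model $F$, the divisor $K_F$ is ample and Cartier with $K_F^2 = 1$. Hence all members of $|K_F|$ are integral, and any two of them meet transversally at the unique base point, which is a smooth point of $F$.

\subsubsection{Direct images} \label{direct images}
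Let $h: W \to B$ be a fibration from a smooth $n$-fold onto a curve. Then $h_*\omega_{W/B}$ is nef \cite{Fuj}, each $R^ih_*\omega_W$ is torsion free, and $R^{n-1}h_*\omega_W = \omega_B$ \cite[Theorem 2.1 and Proposition 7.6]{Kol86}.

\subsubsection{Baskets} \label{baskets}
For a minimal $3$-fold $X$ of general type, \cite[Corollary 10.3]{Reid} gives
\begin{equation} \label{eq: RR}
P_2(X) := h^0(X, 2K_X) = \frac12 K_X^3 - 3\chi(\CO_X) + l_2(X).
\end{equation}
Here $l_2(X)$ is the sum of $\frac{j(r-j)}{2r}$ over the points $\frac1r(1,-1,j)$ in the basket of $X$, where $j$ is prime to $r$ and $0 < j \le \frac r2$. A summand equals $\frac14$ if $r = 2$. Otherwise it is larger than $\frac14$ and different from $\frac12$. So for $N \in \{0,1,2\}$, the equality $l_2(X) = \frac N4$ means that the basket consists of $N$ points $\frac12(1,-1,1)$.

By the classification of terminal singularities \cite[(6.1) and (6.4)]{Reid}, a terminal point has empty basket only if it is Gorenstein, and has a one-point basket only if it is a cyclic quotient. If its basket is two points $\frac12(1,-1,1)$, it has the form
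$$
\{t^2 + \phi(u_1,u_2,u_3) = 0\}/\tfrac12(0,1,1,1),
$$
where $\phi$ is even with nonzero quadratic part. The type is $cA_1/\mu_2$ if this quadratic part has rank at least two, and $cAx/2$ if it has rank one.

\section{Pencils on threefolds with small volume} \label{section: pencil}

Let $X$ be a minimal $3$-fold of general type with $p_g(X) \ge 11$. We quote four results.

\begin{itemize}
\item [(A)] Suppose that $K_X^3 < 2p_g(X) - 6$. Then a general fiber of the Stein factorization of the resolved canonical map is either a curve of genus $2$ or a $(1,2)$-surface (\cite[Theorem 2.4]{Kob} and \cite[Theorems 4.1, 4.4 and 4.5]{CCJ}).

\item [(B)] If $|K_X|$ is composed with a pencil of $(1,2)$-surfaces, then the movable part of the canonical system is free on some minimal model of $X$ \cite[Corollary 3]{CCJ2}.

\item [(C)] Let $\pi: W \to X$ be a resolution. Let $S \subset W$ be a smooth surface of general type which is a semi-ample divisor, and let $\sigma: S \to S_0$ be its minimal model. If $\lambda\pi^*K_X - S$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor for a rational $\lambda > 0$, then so is $(1+\lambda)\pi^*K_X|_S - \sigma^*K_{S_0}$ \cite[Corollary 2.3]{CCJ}.

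\item [(D)] Let $S$ be a smooth surface of general type with $p_g(S) \ge 3$, fibered by curves $C$ of genus $2$. If $K_S - nC$ is numerically equivalent to an effective integral divisor for an integer $n > 0$, then $\vol(S) \ge \frac83(n-1)$ \cite[Proposition 2.9]{CCJ}.
\end{itemize}

The condition $\delta(X) < \frac23$ reads $K_X^3 < \frac43(p_g(X) - 2)$, and it implies the hypothesis of (A).

\begin{prop} \label{prop: pencil}
If $\delta(X) < \frac23$ and $\dim \Sigma = 2$, then $X$ is birational to a $(1,2)$-fibration over $\PP^1$.
\end{prop}

\begin{proof}
Take a resolution $\pi: W \to X$ on which the movable part $|M|$ of $|K_W|$ is free, and put $H = \pi^*K_X \ge M$. A general $S \in |M|$ is fibered by curves $C$ of genus $2$, by (A). We have $M|_S \equiv nC$ with $n \ge \deg\Sigma \ge p_g(X) - 2$, and $K_S \ge 2M|_S$. In particular $p_g(S) \ge 3$. By (C) and (D),
$$
\frac43(p_g(X) - 2) > K_X^3 \ge (H|_S)^2 \ge \frac14\vol(S) \ge \frac23(2n-1).
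$$
Hence $n = \deg\Sigma = p_g(X) - 2 \ge 9$. Thus $C$ is a general fiber of $W \to \Sigma$, and $\Sigma$ has minimal degree. It is therefore a rational normal scroll, that is, the image of $\PP(\CO_{\PP^1}(a) \oplus \CO_{\PP^1}(b))$ with $a \ge b \ge 0$ and $a + b = n$.

After blowing up $W$, the ruling of the scroll gives a fibration $W \to \PP^1$. Its general fiber $G$ satisfies $M|_G \sim C$, and $M - 5G$ is effective because $a \ge 5$. Let $\sigma: G \to G_0$ be the minimal model, and put $C_0 = \sigma_*C$. From $n(H \cdot C) = (H \cdot M^2) \le K_X^3 < \frac43 n$ and (C), we get
$$
(K_{G_0} \cdot C_0) \le \frac65 (H \cdot C) < \frac85.
$$
As $C_0$ moves, $(K_{G_0} \cdot C_0) = 1$, and $C_0^2 \ge 1$ by parity. The Hodge index theorem gives $K_{G_0}^2 = 1$. Finally, $p_g(G) \ge 2$ since $K_G \ge M|_G$, and $p_g(G) \le 2$ by Noether's inequality for surfaces. The relative canonical model of $W$ over $\PP^1$ is the required fibration.
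\end{proof}

\section{Geometry of $(1,2)$-fibrations} \label{section: geometry}

\subsection{General setting} \label{subsection: setting}
Let $f: X_0 \to B$ be a $(1,2)$-fibration with general fiber $F$. Put
$$
K = K_{X_0}, \quad \CR_n = f_*\CO_{X_0}(nK), \quad d = \deg\CR_1, \quad \gamma = (K \cdot \Gamma).
$$
The bundles $\CR_1$ and $\CR_2$ have ranks $2$ and $4$. A nonzero local section $v$ of $\CR_n$ has an effective $\QQ$-Cartier divisor $\dv(v)$. If $rK$ is Cartier, the pull-back of $\dv(v)$ to a variety is $\frac1r$ times the zero divisor of the pull-back of $v^r$, which is a section of a line bundle.

Fix an exact sequence
\begin{equation} \label{eq: AB}
0 \to \CA \to \CR_1 \to \CB \to 0,
\end{equation}
where $\CA$ and $\CB$ are line bundles of degrees $a$ and $b$. The local generators of $\CA$ define an effective Weil divisor $S + V \equiv K - aF$, where $S$ is horizontal and $V$ is vertical. By \S\ref{surfaces}, $S$ is a prime divisor containing $\Gamma$, and both $X_0$ and $S$ are smooth at a general point of $\Gamma$.

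Let $\nu: T \to S$ be the minimal resolution of the normalization of $S$. Let $C$ be a general fiber of $h = f \circ \nu$, and put $L = \nu^*K$. Then $C$ is irreducible, $L$ is $h$-nef, and $(L \cdot C) = 1$. We write $\Gamma$ also for its strict transform on $T$.

\begin{lemma} \label{lem: adjunction}
There are effective $\QQ$-divisors $Z$ and $\Delta$ on $T$ such that
\begin{equation} \label{eq: two}
L \equiv bC + \Gamma + Z, \qquad 2L - aC \equiv K_T + \Delta.
\end{equation}
The divisor $Z$ is vertical. The horizontal part of $\Delta$ has integral coefficients and does not contain $\Gamma$.
\end{lemma}

\begin{proof}
Let $v$ be a local section of $\CR_1$ which generates $\CB$. Since sections of $\CA$ vanish on $S$, the $\QQ$-divisor $\nu^*\dv(v)$ does not depend on the choice of $v$. These local divisors glue to an effective $\QQ$-divisor numerically equivalent to $L - bC$. By \S\ref{surfaces}, its horizontal part is $\Gamma$. We let $Z$ be its vertical part.

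By adjunction, the $\QQ$-Cartier divisor $K + S + V$ pulls back on the normalization of $S$ to the canonical class plus an effective $\QQ$-divisor, the different \cite[Definition 4.2 and Proposition 4.5]{Kol13}. Since the resolution is minimal, the negativity lemma gives $\nu^*(K + S + V) \equiv K_T + \Delta$ with $\Delta \ge 0$. Near a general fiber, $K$ and $S$ are Cartier and $\Delta$ is the conductor of $S$. This proves the last assertion.
\end{proof}

Adding the two relations in \eqref{eq: two}, we obtain
\begin{equation} \label{eq: key}
3L - dC \equiv K_T + \Gamma + \Delta + Z.
\end{equation}

\subsection{Estimates for the volume}

\begin{prop} \label{prop: estimates}
The numbers $(L \cdot Z)$ and $(K^2 \cdot V)$ are nonnegative, and:
\begin{itemize}
\item [(1)] $K^3 = d + \gamma + (L \cdot Z) + (K^2 \cdot V)$;
\item [(2)] $3\gamma \ge d + 2g(B) - 2$;
\item [(3)] if $B = \PP^1$ and $K$ is nef, then $K^3 \ge a + \frac13(d-2)$.
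\end{itemize}
\end{prop}

\begin{proof}
The first assertion holds because $K$ is $f$-ample. We have
$$
K^3 = a + L^2 + (K^2 \cdot V), \qquad L^2 = b + \gamma + (L \cdot Z),
$$
which gives (1). Intersecting \eqref{eq: key} with $\Gamma \simeq B$ gives (2).

For (3), we claim that $K_T + 2C + \Gamma + \Delta$ is numerically equivalent to an effective $\QQ$-divisor. Granting this, intersect \eqref{eq: key} with the nef divisor $L$. We get $3L^2 \ge d - 2$, and (3) follows.

If $g(C) > 0$, then $h_*\omega_{T/\PP^1}$ is a nonzero nef bundle on $\PP^1$, so $|K_T + 2C| \ne \emptyset$. If $g(C) = 0$, then $T$ is rational, and $(\Delta \cdot C) = 4$ by \eqref{eq: two}. Hence $\Delta \ge \Gamma'$ for some horizontal curve $\Gamma' \ne \Gamma$. Put $D = C_1 + C_2 + \Gamma + \Gamma'$, where $C_1$ and $C_2$ are general fibers. Each component of $D$ meets the rest of $D$ at least twice, so $((K_T + D) \cdot D) \ge 0$. Riemann--Roch gives $h^0(T, K_T + D) \ge \chi(\CO_T) = 1$. The claim holds in both cases.
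\end{proof}

From now on, when $B = \PP^1$, we write
$$
\CR_1 = \CO_{\PP^1}(a) \oplus \CO_{\PP^1}(b), \qquad a \ge b.
$$
The summands correspond to sections $x_0 \in H^0(K - aF)$ and $x_1 \in H^0(K - bF)$, which we also regard as a local basis of $\CR_1$.

\begin{prop} \label{prop: R2}
Suppose that $B = \PP^1$ and $K^3 < \frac43 d - \frac16$. Then there is an exact sequence
\begin{equation} \label{eq: R2}
0 \to \Sym^2\CR_1 \to \CR_2 \to \CO_{\PP^1}(c) \to 0
\end{equation}
for some integer $c$, and $K^3 \ge d + \frac c2$. If equality holds, and $y$ is a local section of $\CR_2$ generating $\CO_{\PP^1}(c)$, then the divisors of $x_0$, $x_1$ and $y$ have no common point.
\end{prop}

\begin{proof}
The map $\Sym^2\CR_1 \to \CR_2$ is injective, with cokernel of rank one. Suppose that the cokernel has torsion at a point $p$, with local parameter $t$. Then some quadratic form $Q(x_0,x_1)$ over $\CO_p$ is nonzero modulo $t$, but divisible by $t$ in $\CR_2$. Replacing $x_1$ by $x_1 + \lambda x_0$ for a general $\lambda \in H^0(\CO_{\PP^1}(a-b))$, we may assume that the coefficient of $x_0^2$ in $Q$ is a unit.

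Take for $\CA$ in \eqref{eq: AB} the summand generated by $x_1$. Then near $h^{-1}(p)$,
$$
2\Gamma + 2Z = \nu^*\dv(x_0^2) = \nu^*\dv(Q) \ge h^*p.
$$
Hence $2Z \ge h^*p$ and $(L \cdot Z) \ge \frac12$. By Proposition \ref{prop: estimates} (1) and (2), we get $K^3 \ge d + \frac13(d-2) + \frac12$, contrary to the assumption. This proves \eqref{eq: R2}.

At a general point of $\Gamma$, the sections of $\Sym^2\CR_1$ vanish and $y$ does not. So the local divisors $\dv(y)|_\Gamma$ glue to an effective $\QQ$-divisor on $\Gamma$, of degree $2\gamma - c$. Thus
$$
K^3 - d - \frac c2 = \left(\gamma - \frac c2\right) + (L \cdot Z) + (K^2 \cdot V)
$$
is a sum of three nonnegative terms.

Suppose that all three vanish. Since $K$ is $f$-ample, $V = 0$ and $\nu$ contracts $Z$. So $\dv(x_0) \cap \dv(x_1)$ is the union of $\Gamma$ and a finite set. It is the support of a Cartier divisor on $S$, so it has no isolated points and equals $\Gamma$. Finally, $\dv(y)$ misses $\Gamma$ because $2\gamma = c$.
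\end{proof}

\section{The three Noether inequalities} \label{section: Noether}

In this section, $X$ is a minimal $3$-fold of general type with $p_g(X) \ge 11$ and $\delta(X) < \frac23$.

\subsection{The dimension of $\Sigma$}

\begin{prop} \label{prop: dim}
We have $\dim\Sigma = 2$.
\end{prop}

\begin{proof}
Suppose not. By (A) and (B), we may assume that the canonical map factors through a morphism $X \to B$ whose general fiber is a $(1,2)$-surface. The relative canonical model $X_0$ is a crepant contraction of $X$, so $K$ is nef and $K^3 = K_X^3$. The global sections of $\CR_1$ span a subsheaf of rank one. Take its saturation as $\CA$ in \eqref{eq: AB}. Then $h^0(B, \CA) = p_g(X)$, and $b \ge 2g(B) - 2$ by \S\ref{direct images}.

If $g(B) > 0$, then $d \ge a \ge p_g(X)$, and Proposition \ref{prop: estimates} (1) and (2) give $K^3 \ge \frac43 p_g(X)$. If $g(B) = 0$, then $a = p_g(X) - 1$ and $d \ge p_g(X) - 3$, and Proposition \ref{prop: estimates} (3) gives $K^3 \ge \frac43 p_g(X) - \frac83$. Both contradict $\delta(X) < \frac23$.
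\end{proof}

A stronger bound for $\dim\Sigma = 1$ is proved by other methods in \cite{CHJ}.

\subsection{Basic invariants}
By Propositions \ref{prop: dim} and \ref{prop: pencil}, $X$ is birational to a $(1,2)$-fibration $f: X_0 \to \PP^1$. We fix any such $f$, and keep the notation of \S\ref{section: geometry}.

\begin{prop} \label{prop: basic}
The following statements hold:
\begin{itemize}
\item [(1)] $b \ge 0$, $d = p_g(X) - 2$, and $\Sigma$ is a non-degenerate surface of degree $d$, smooth if $b > 0$;
\item [(2)] $K$ is nef and $K^3 = K_X^3$;
\item [(3)] $h^1(X, \CO_X) = h^2(X, \CO_X) = 0$;
\item [(4)] $X$ is simply connected.
\end{itemize}
\end{prop}

\begin{proof}
(1) If $b < 0$, the canonical map factors through $f$, contrary to Proposition \ref{prop: dim}. So $p_g(X) = h^0(\CR_1) = d + 2$, and $\Sigma$ is the image of $\PP(\CR_1)$ under its tautological system.

(2) The divisor $K$ is positive on vertical curves, and on $\Gamma$ by Proposition \ref{prop: estimates} (2). No other curve lies in both $\dv(x_0)$ and $\dv(x_1)$. As $a, b \ge 0$, it follows that $K$ is nef. Thus $K^3 = \vol(X) = K_X^3$.

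(3) Let $W \to X_0$ be a resolution which is an isomorphism over the smooth locus, and let $f_W: W \to \PP^1$ be the induced fibration. Since $q(F) = 0$, \S\ref{direct images} gives $R^1f_{W*}\omega_W = 0$ and $R^2f_{W*}\omega_W = \omega_{\PP^1}$. Hence $h^1(\omega_W) = h^1(\CR_1) = 0$ and $h^2(\omega_W) = h^0(\omega_{\PP^1}) = 0$. Now use Serre duality and the rationality of the singularities of $X$.

(4) Let $U \subset \PP^1$ be the open set over which $f_W$ is smooth. The fibers over $U$ are simply connected, so the section $\Gamma$ induces an isomorphism $\pi_1(U) \simeq \pi_1(f_W^{-1}(U))$. The latter group surjects onto $\pi_1(W)$. But the map $\pi_1(U) \to \pi_1(W)$ factors through $\pi_1(\PP^1)$, since the section extends. Thus $W$ is simply connected, and so is every smooth model of $X$. A resolution of the normal variety $X$ is surjective on fundamental groups, which proves (4).
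\end{proof}

\subsection{The three lines}

\begin{theorem} \label{thm: lines}
Suppose that $\delta(X) \le \frac13$. Then $N := 6\delta(X)$ is $0$, $1$ or $2$, we have $p_g(X) \equiv N + 1 \pmod 3$, and the basket of $X$ consists of $N$ points $\frac12(1,-1,1)$. Moreover, Proposition \ref{prop: R2} applies, with
$$
3c = 2d - 4 + N, \qquad K^3 = d + \frac c2.
$$
\end{theorem}

\begin{proof}
We have $K^3 = \frac43 d - \frac23 + \delta(X) \le \frac43 d - \frac13$, so Proposition \ref{prop: R2} applies. Since $a, b \ge 0$, the sequence \eqref{eq: R2} gives $P_2(X) = 3d + 3 + h^0(\CO_{\PP^1}(c))$. By Proposition \ref{prop: basic}, $\chi(\CO_X) = -d-1$. Comparing with \eqref{eq: RR}, we find $h^0(\CO_{\PP^1}(c)) = \frac12 K^3 + l_2(X) > 0$. Therefore
$$
c + 1 = \frac12 K^3 + l_2(X).
$$
Put $n = 3c - 2d + 4 \in \ZZ$ and $\varepsilon = K^3 - d - \frac c2 \ge 0$. Substitution gives
$$
\delta(X) = \frac n6 + \varepsilon, \qquad l_2(X) = \frac n4 - \frac\varepsilon2.
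$$
The first identity gives $n \le 2$, and $\varepsilon = 0$ if $n = 2$. The second gives $n \ge 0$, and $\varepsilon = 0$ if $n = 0$. If $n = 1$, then $\varepsilon \le \frac16$, so $0 < l_2(X) \le \frac14$. By \S\ref{baskets}, $l_2(X) = \frac14$, and again $\varepsilon = 0$.

Thus $n = N$ and $l_2(X) = \frac N4$, which determines the basket. Finally, $n \equiv d + 1 = p_g(X) - 1 \pmod 3$.
\end{proof}

\section{Structure of threefolds on the Noether lines} \label{section: structure}

\subsection{The equation}
We keep the assumptions and notation of Theorem \ref{thm: lines}. Note that $2 \le c \le d \le 2a$.

\begin{prop} \label{prop: equation}
Put $k = d + c - 2$. There are sections $y \in H^0(2K - cF)$ and $z \in H^0(5K - kF)$ such that the $\CO_{\PP^1}$-algebra $\CR = \bigoplus_{n \ge 0}\CR_n$ is generated by $x_0, x_1, y, z$ with the single relation
\begin{equation} \label{eq: equation}
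z^2 = \Phi := \alpha y^5 + \sum_{i=1}^5 A_i(x_0,x_1)\,y^{5-i}.
\end{equation}
Here $A_i$ is a form of degree $2i$, and the coefficient of $x_0^ix_1^{i'}y^j$ in $\Phi$ is a section of $\CO_{\PP^1}(ia + i'b + jc - 2k)$. The coefficient $\alpha$ is nonzero, of degree $5c - 2k = N$.
\end{prop}

\begin{proof}
\textbf{Step 1}. We find the equation locally.

Let $\CQ \subset \CR$ be the subalgebra generated by $\CR_1$ and $\CR_2$. Fix $p \in \PP^1$, with local parameter $t$. By \eqref{eq: R2} and \S\ref{surfaces}, $\CQ_p$ is a polynomial ring $\CO_p[x_0,x_1,y]$. By the equality case of Proposition \ref{prop: R2}, these three elements have no common zero on $\Proj\CR_p$. Hence the normal domain $\CR_p$ is finite over $\CQ_p$.

Over the function field of $\PP^1$, the algebra $\CR$ is obtained from $\CQ$ by adjoining an element $z$ of degree $5$ whose square $\Phi$ is a square-free polynomial containing $y^5$. This $z$ is unique up to a scalar. Rescale it so that $\Phi \in \CQ_p$ and $t^2 \nmid \Phi$. Then $\Phi$ is square-free in the factorial ring $\CQ_p$, so $\CQ_p[z]$ is normal and therefore equals $\CR_p$. The local elements $z$ generate a line subbundle $\CO_{\PP^1}(k') \subset \CR_5$.

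\textbf{Step 2}. We show that $k' = k$.

The $\PP(1,1,2)$-bundle $P = \Proj\CQ$ is cut out in $\PP(\CR_2)$ by the quadric $(x_0^2)(x_1^2) - (x_0x_1)^2$. Its class is $2H - 2dF$, where $H$ is the tautological class and $F$ again denotes a fiber. As $\deg\CR_2 = 3d + c$, adjunction gives $K_P = -2H + kF$. Under the finite double cover $X_0 \to P$, the class $H$ pulls back to $2K$. Away from the curve $\Gamma$, the ramification divisor is $\dv(z)$. So the Hurwitz formula reads
$$
K \sim (-4K + kF) + (5K - k'F),
$$
and $k' = k$.

\textbf{Step 3}. We show that \eqref{eq: R2} splits.

Dividing \eqref{eq: R2} by the subbundle $\CO_{\PP^1}(2a) \oplus \CO_{\PP^1}(d)$ spanned by $x_0^2$ and $x_0x_1$, we get
$$
0 \to \CO_{\PP^1}(2b) \to \CG \to \CO_{\PP^1}(c) \to 0.
$$
Since $2a \ge d \ge c$, a splitting of this sequence lifts to a splitting of \eqref{eq: R2}. If $2b \ge c$, there is no nontrivial extension. Suppose that $2b < c$. The reduction of $\Phi$ modulo $x_0$ is a nonzero quintic in $x_1^2$ and $y$, so it gives a nonzero map $\CO_{\PP^1}(2k) \to \Sym^5\CG$. As $2k = 5c - N > 5(c-1)$, some line bundle summand of $\CG$ has degree at least $c$. It cannot lie in $\CO_{\PP^1}(2b)$, so it maps isomorphically onto $\CO_{\PP^1}(c)$.

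Thus $y$ can be chosen globally. The degrees of the coefficients follow from $z^2 \in H^0(10K - 2kF)$.
\end{proof}

\begin{lemma} \label{lem: 23}
If $p_g(X) \ge 23$, then $b > 0$ and $K$ is ample.
\end{lemma}

\begin{proof}
In the chart $x_1 = 1$, a general fiber is the surface $z^2 = \Phi(x_0,1,y)$. It has at worst Du Val singularities, so $\Phi(x_0,1,y)$ has multiplicity at most $3$ at the origin. Hence some monomial $x_0^ix_1^{i'}y^j$ with $i + j \le 3$ occurs in $\Phi$. If $b = 0$, then $a = d \ge c$, and
$$
3d \ge ia + jc \ge 2k = \frac{10d - 20 + 2N}{3}.
$$
This gives $p_g(X) = d + 2 \le 22$. So $b > 0$.

The divisors of $x_0, x_1, y$ have no common point, and $a, b, \frac c2 \ge 1$. Hence $K - F$ is nef. Since $K + nF$ is ample for large $n$, so is $K$.
\end{proof}

Along $\Gamma = \{x_0 = x_1 = 0\}$ we have $y \ne 0$. So, with a local coordinate $t$ on $\PP^1$, a neighborhood of $\Gamma$ is described by
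\begin{equation} \label{eq: chart}
\left\{z^2 = \alpha(t) + \textstyle\sum_i A_i(t; x_0, x_1)\right\}/\mu_2,
\end{equation}
where $\mu_2$ changes the signs of $x_0$, $x_1$ and $z$.

\subsection{Classification on the first line}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
The fibration exists by Propositions \ref{prop: dim} and \ref{prop: pencil}, and the last assertion follows from Lemma \ref{lem: 23}. Now $N = 0$, $d = 3m - 4$ and $c = 2m - 4$, and we may take $\alpha = 1$. Put $e = a - b$. Then $\PP(\CR_1) = \FF_e$ has tautological class $\bm{s} + a\bm{l}$, and $2a - c = m + e$.

In \eqref{eq: chart} we have $z = \pm 1$ over $\Gamma$. There $\mu_2$ acts freely, and $t, x_0, x_1$ are local coordinates. So $X_0$ is smooth along $\Gamma$, and $x_0, x_1$ generate the ideal of $\Gamma$. Let $\pi: X'_0 \to X_0$ be the blow-up, with exceptional divisor $E = \dv(w)$, and write $\pi^*x_i = w\xi_i$. The sections $\xi_0, \xi_1$ define a morphism $\varphi: X'_0 \to \FF_e$ with
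$$
\pi^*K \sim E + \varphi^*(\bm{s} + a\bm{l}).
$$
Each fiber of $\varphi$ is embedded by $\pi$ in a fiber of $f$. Hence $E$ is $\varphi$-ample.

Put $D = 2\bm{s} + (m+e)\bm{l}$. The sections $w^2 \in H^0(2E)$ and $\pi^*y \in H^0(2E + \varphi^*D)$ have no common zero. They define a morphism
$$
\rho: X'_0 \to Y = \PP(\CO_{\FF_e} \oplus \CO_{\FF_e}(-D))
$$
over $\FF_e$, which pulls back the fiber coordinates $\eta, \theta$ of $Y$ to $w^2, \pi^*y$. The relative hyperplane section is $B_1 = \dv(\eta)$. Since $\rho^*B_1 = 2E$ is $\varphi$-ample, $\rho$ is finite.

The open set $Y \setminus B_1$ is the complement of the vertices in $P$, and over it $\rho$ is the double cover \eqref{eq: equation}. A finite double cover from a normal variety to a smooth one is flat, because the trace-free part of the direct image of the structure sheaf is reflexive of rank one. The branch locus of $\rho$ is $B_1 + B_2$, where
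$$
B_2 = \dv\Big(\theta^5 + \sum_{i=1}^5 A_i(\xi_0,\xi_1)\,\eta^i\theta^{5-i}\Big).
$$
This equation shows that $B_2 \sim 5(B_1 + q^*D)$ and $B_1 \cap B_2 = \emptyset$.
\end{proof}

\subsection{Examples}

\begin{prop} \label{prop: example}
Let $N \in \{0,1,2\}$, and let $d \ge 9$ satisfy $d + 1 \equiv N \pmod 3$. Then there is a minimal $3$-fold $X$ of general type with $p_g(X) = d + 2$ and $\delta(X) = \frac N6$.
\end{prop}

\begin{proof}
Put $a = \lceil d/2 \rceil$, $b = \lfloor d/2 \rfloor$, $c = \frac13(2d - 4 + N)$ and $k = d + c - 2$. Since $2b \ge c$, all coefficients in \eqref{eq: equation} have degree at least $N$. Choose them generally, and let $X \to \PP^1$ be the relative $\Proj$ of the resulting algebra.

By Bertini's theorem, $X$ is smooth away from $\{x_0 = x_1 = 0\}$. As $\alpha$ has simple zeros, the hypersurface in \eqref{eq: chart} is smooth, and $\mu_2$ has $N$ fixed points on it. So the singularities of $X$ are $N$ points $\frac12(1,-1,1)$.

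The Hurwitz formula, as in Step 2 of Proposition \ref{prop: equation}, gives $\omega_X = \CO_X(1)$. Hence $p_g(X) = d + 2$, and $K_X$ is ample as in Lemma \ref{lem: 23}. Since $x_0, x_1, y$ have no common zero,
$$
\big((K_X - aF) \cdot (K_X - bF) \cdot (2K_X - cF)\big) = 0.
$$
Thus $K_X^3 = d + \frac c2$, that is, $\delta(X) = \frac N6$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main1} and \ref{thm: main3}]
The inequalities and congruences follow from Theorem \ref{thm: lines}. So does the description of the singularities, in view of \S\ref{baskets}. When $\delta(X) \le \frac13$, the statements (2)--(4) of Theorem \ref{thm: main1} follow from Proposition \ref{prop: basic} and Lemma \ref{lem: 23}. Optimality is Proposition \ref{prop: example}.
\end{proof}

\begin{prop} \label{prop: cAx}
For every $p_g \ge 12$ divisible by $3$, there is a minimal $3$-fold of general type with geometric genus $p_g$ and $K^3 = \frac43 p_g - 3$ whose only singular point is of type $cAx/2$.
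\end{prop}

\begin{proof}
In the construction of Proposition \ref{prop: example} with $N = 2$, take $\alpha = t^2$ and $A_1 = 0$, and keep the other coefficients general. Then $X$ is smooth except at the origin of \eqref{eq: chart}. By the equivariant splitting lemma, this point is analytically
$$
\{z^2 - t^2 = \phi(x_0,x_1)\}/\mu_2,
$$
where $\phi$ is even and its leading form is a quartic with distinct roots. It is a terminal point of type $cAx/2$, whose index one cover is of type $cA_3$. As before, $K_X$ is ample and $\delta(X) = \frac13$.

It remains to see that $X$ is $\QQ$-factorial. Write $\phi = \phi_1\phi_2\phi_3\phi_4$. The local class group of the cover is generated by the divisors $D_i = \{z + t = \phi_i = 0\}$. The involution preserves each of the four branches of $\phi$, so it sends $D_i$ to $\{z - t = \phi_i = 0\} \sim -D_i$. Hence every invariant class is $2$-torsion, and the quotient is $\QQ$-factorial.
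\end{proof}

\end{document}
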